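\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\exc}{exc}

\title{A short proof of the satisfiability thresholds for random linear
equations over finite commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao and Morrison determined the satisfiability threshold of sparse random linear
systems over a finite commutative ring in three settings: whenever the threshold
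is sublinear, over every principal ring, and over the nonprincipal rings
$\FF_q[X,Y]/(X^2,Y^2)$ with coefficients $X$ and $Y$. We give a short,
self-contained proof of all three results. Both linear thresholds are derived
from a single statement about unit coefficients over a local ring. Its proof does
not assume the threshold over fields, which is a special case, and it needs no
analysis of the $2$-core, no moment computation for the number of solutions, and
no models with prescribed degrees.
\end{abstract}

\section{Introduction}

Sparse linear equations are among the few random constraint satisfaction problems
whose satisfiability (SAT) threshold is known exactly. Over $\FF_2$ the problem is
$k$-XORSAT, solved by Dubois and Mandler~\cite{DM} for $k=3$, and by Dietzfelbinger
et al.~\cite{Dietz} and Pittel and Sorkin~\cite{PS} for all $k\ge3$. Ayre,
Coja-Oghlan, Gao and M\"uller~\cite{Ayre} showed that the threshold is the same
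over every finite field. Recently Gao and Morrison~\cite{GM} replaced the field by
a finite commutative ring. They found that a bounded subsystem may then be
unsolvable, which makes the threshold sublinear. When this does not happen, the
threshold keeps its classical value over principal rings, but can move over other
rings.

Their linear thresholds rest on a good deal of earlier work. The proof for
principal rings follows the arguments of~\cite{Ayre} and~\cite{GMUE}, and uses the
size of the $2$-core. The proof for the nonprincipal example uses the full rank
theorem of~\cite{Full}, and reaches it through a coupling and several contiguity
theorems. We prove the same threshold theorems without any of these. We take as
known only textbook probability and the structure of finite commutative rings.

Fix $k\ge3$, a finite commutative ring $R$ with identity, and distributions $P$
and $Q$ on $R$. The random system
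\begin{equation}\label{eq:system}
Bx=b,\qquad x\in R^n,
\end{equation}
consists of $m$ independent equations. Each involves $k$ distinct variables chosen
uniformly, has coefficients drawn independently from $P$, and has an independent
right-hand side drawn from $Q$. The two nondegeneracy assumptions of~\cite{GM} are
as follows.
\begin{description}
\item[(A1)] Some equation $r_1x_1+\dots+r_kx_k=b$ with $r_i\in\supp P$ and
$b\in\supp Q$ is solvable.
\item[(A2)] There is no \emph{constant solution}: for each $\sigma\in R$ there are
$r_i\in\supp P$ and $b\in\supp Q$ with $(r_1+\dots+r_k)\sigma\ne b$.
\end{description}
The threshold over fields is $d_kn/k$, where
\begin{align*}
\rho_{k,d}&=\max\{z\in[0,1]:z=1-\exp(-dz^{k-1})\},\\
d_k&=\inf\{d>0:\rho_{k,d}-d\rho_{k,d}^{k-1}+(1-1/k)d\rho_{k,d}^k<0\}.
\end{align*}

\subsection{Main results}

The five theorems of this section are due to Gao and Morrison; our contribution is
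the proof. We write a.a.s.\ for ``with probability tending to $1$ as
$n\to\infty$''. Call $n^\alpha$ a \emph{threshold} if~\eqref{eq:system} is a.a.s.\
satisfiable for $m\ll n^\alpha$ and a.a.s.\ unsatisfiable for $m\gg n^\alpha$. It
is \emph{coarse} if, in addition, the probability of satisfiability stays bounded
away from $0$ and $1$ when $1\le m=\Theta(n^\alpha)$. Call $dn/k$ a \emph{sharp
threshold} if, for every $\eps>0$, the system is a.a.s.\ satisfiable for
$m<(d-\eps)n/k$ and a.a.s.\ unsatisfiable for $m>(d+\eps)n/k$.

\begin{definition}\label{def:I}
Put $I_{-1}=R$, and for $j\ge0$ define the ideals
\[
U_j=\{t\in R: st\in I_{j-1}\text{ for all }s\in\supp P\},\qquad
I_j=\bigcap_{r\in\supp P}rU_j .
\]
Let $\ell(P,Q)$ be the least $j\ge0$ with $\supp Q\not\subseteq I_j$, or $\infty$
if there is none. For $0\le\ell\le\infty$ and $w\ge1$, put
$N_\ell(w)=1+\sum_{i=1}^{\ell}k(k-1)^{i-1}w^i$.
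\end{definition}

\subsection{Principal $R$}

\begin{theorem}[{\cite[Theorem 1.6]{GM}}]\label{thm:psub}
Let $R$ be principal, assume {\bf (A1)} and {\bf (A2)}, and put
$\alpha=1-1/N_{\ell(P,Q)}(1)$. Then $n^\alpha$ is a threshold, and it is coarse if
$\alpha<1$.
\end{theorem}

The exponent equals $1$ exactly when $\ell(P,Q)=\infty$. In that case the ring has
no influence on the threshold.

\begin{theorem}[{\cite[Theorem 1.7]{GM}}]\label{thm:plin}
Let $R$ be principal, and assume {\bf (A2)} and $\ell(P,Q)=\infty$. Then $d_kn/k$
is a sharp threshold.
\end{theorem}

\subsection{Nonprincipal $R$}

The \emph{factor graph} of a system has one edge for each of the $k$ terms of each
equation, joining the equation to the variable in that term. A \emph{tree system}
is a system with coefficients in $\supp P$ and right-hand sides in $\supp Q$ whose
factor graph is a tree. Let $c(P,Q)$ be the least number of equations in an
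unsatisfiable tree system, or $\infty$ if there is none, and put
$\alpha_{P,Q}=1-1/c(P,Q)$. The next two theorems hold for every $R$.

\begin{theorem}[{\cite[Theorem 1.8]{GM}}]\label{thm:sub}
Assume {\bf (A1)} and {\bf (A2)}. Then $n^{\alpha_{P,Q}}$ is a threshold, and it is
coarse if $\alpha_{P,Q}<1$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.9 and 1.10]{GM}}]\label{thm:bounds}
With $\ell=\ell(P,Q)$ and $p=|\supp P|$, we have
$N_\ell(1)\le c(P,Q)\le N_\ell(p^2)$. In particular, $\alpha_{P,Q}=1$ if and only
if $\ell=\infty$.
\end{theorem}

The last theorem shows that Theorem~\ref{thm:plin} does not extend to all rings.

\begin{theorem}[{\cite[Theorem 1.12]{GM}}]\label{thm:example}
Let $R=\FF_q[X,Y]/(X^2,Y^2)$ and $\rho\in[0,1]$. Suppose that $P(X)=1-\rho$,
$P(Y)=\rho$ and $\supp Q=\{0,XY\}$. Put
\begin{align*}
\Phi_{d,k,\rho}(z)&=e^{-\rho dz^{k-1}}+e^{-(1-\rho)dz^{k-1}}
   -d(1-1/k)z^k+dz^{k-1}-d/k,\\
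d_{k,\rho}&=\sup\{d>0:\Phi_{d,k,\rho}(z)<\Phi_{d,k,\rho}(0)
   \text{ for all }z\in(0,1]\}.
\end{align*}
Then $d_{k,\rho}n/k$ is a sharp threshold.
\end{theorem}

\subsection{Other related work}

Several ideas below come from~\cite{GM}: the ideals $I_j$, the tree obstructions,
the elimination step in Lemma~\ref{lem:lower}, the two algebraic reductions in
Sections~\ref{sec:principal} and~\ref{sec:nonprincipal}, and the use of additional
random equations to destroy a small set of solutions (see also~\cite{GMUE}).
Sections~\ref{sec:sub}--\ref{sec:nonprincipal} streamline these. The main
departure is Section~\ref{sec:units}, which replaces the imported threshold
theorems, the $2$-core and the contiguity results.

That section combines three known methods. The first is the
Aizenman--Sims--Starr scheme~\cite{ASS} together with random pinning, which goes
back to Montanari~\cite{Mon}. It was applied to the rank in~\cite{Ayre}, and the
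linear-algebraic form of pinning and the notion of a frozen column are
from~\cite{Rank}. We need only a one-sided estimate, and this reduces the pinning
lemma to a telescoping sum. The second is the passage from bit errors to block
errors by means of the minimum distance, familiar from erasure codes~\cite{RM};
Lelarge~\cite{Lel} takes a step with the same purpose for hypergraph orientations.
The third is interpolation~\cite{Gue,FL,BGT}, which was applied to the rank
in~\cite{CG,CKKR}. We apply it instead to the largest excess of equations over
variables in a subsystem, a quantity that does not depend on the ring. With one
type of variable, the dense subsystem it produces is known from the study of cuckoo
hashing~\cite{Dietz,FP,Lel}.

Over fields, the simplest earlier proof that we know is that of Coja-Oghlan, Kang,
Krieg and Rolvien~\cite{CKKR}. It combines pinning with an analysis of Warning
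Propagation and moment computations, and the last two are not needed here. A recent
preprint of Coja-Oghlan and Rolvien~\cite{CR} concerns the rank of the $k$-XORSAT
matrix above the threshold; we have not seen its text and make no comparison with
it.

\subsection{Open problems}

Gao and Morrison conjecture that a sharp threshold exists over every ring when
{\bf (A2)} holds and $\ell(P,Q)=\infty$. We do not settle this. Our argument tracks
a single number, the mass of the frozen columns, whereas over a general ring a
variable can be determined to several different extents.

\section{Random models}\label{sec:models}

We use one auxiliary model throughout. Let $\pi=(\pi_1,\dots,\pi_h)$ be a
probability vector with positive entries. The variables, also called
\emph{columns}, are indexed by $V_n=[n]\times[h]$. Column $(v,j)$ has \emph{type}
$j$ and mass $\mu_n(v,j)=\pi_j/n$. A \emph{random equation} is
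\[
r_1x_{u_1}+\dots+r_kx_{u_k}=b,\qquad u_i\sim\mu_n,\quad r_i\sim P,\quad b\sim Q,
\]
with all choices independent. Its $k$ terms are its \emph{slots}, and its
\emph{row} is $\sum_ir_ie_{u_i}\in R^{V_n}$, where $e_u$ is a standard basis
vector. It \emph{lies in} $S\subseteq V_n$ if every $u_i\in S$. The \emph{typed
model} consists of the first $m$ members of a sequence of independent random
equations, and $B_m$ denotes its matrix.

Let $\mathcal D$ be the event that, within each equation, $u_1,\dots,u_k$ have
distinct first coordinates. For $h=1$, conditioning on $\mathcal D$ gives
exactly~\eqref{eq:system}. The probability
$\pr[\mathcal D]=\prod_{i=1}^{k-1}(1-i/n)^m$ is $1-o(1)$ for $m=o(n)$ and
$\Omega(1)$ for $m=O(n)$. So the conditioning changes probabilities by $o(1)$ in
the first range, and preserves a.a.s.\ statements in the second. Larger $m$ never
needs separate treatment, since adding equations preserves unsatisfiability. We
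therefore work in the typed model, where we need two first moment estimates.

\begin{lemma}\label{lem:kill}
Assume {\bf (A2)}. There is $\gamma=\gamma(R,P,Q,k)>0$ with the following property.
Fix $S\subseteq V_n$ and $\Sigma\subseteq R^S$, and draw $t$ random equations. The
probability that some $x\in\Sigma$ satisfies all those that lie in $S$ is at most
$|\Sigma|\exp(-\gamma\mu_n(S)^kt)$.
\end{lemma}

\begin{proof}
Each $x\in\Sigma$ takes some value $\sigma$ on a set of mass at least
$\mu_n(S)/|R|$. A random equation lies in that set with probability at least
$(\mu_n(S)/|R|)^k$. Independently, $(r_1+\dots+r_k)\sigma\ne b$ with positive
probability, by {\bf (A2)}. So each equation lies in $S$ and is violated by $x$ with
probability at least $\gamma\mu_n(S)^k$. Take a union bound over $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:small}
For every $K>0$ there is $\delta>0$ such that, if $m\le Kn$, then a.a.s.\ every set
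of $s$ equations with $1\le s\le\delta n$ occupies more than $ks/2$ columns.
\end{lemma}

\begin{proof}
Let $s\le n/k$, and expose the slots of $s$ given equations one at a time. Each
slot falls in an already occupied column with probability at most $ks/n$. If at
most $ks/2$ columns are occupied in the end, this has happened at least $ks/2$
times. As $k\ge3$, the expected number of offending sets of size $s$ is at most
\[
\binom ms2^{ks}(ks/n)^{ks/2}\le\bigl(C\sqrt{s/n}\bigr)^s,\qquad C=eK2^kk^{k/2}.
\]
If $\delta\le1/k$ and $C\sqrt\delta\le1/2$, then the sum over $s\le\delta n$ is at
most $C\sum_s2^{1-s}\sqrt{s/n}=o(1)$.
\end{proof}

\section{Overview of proofs}\label{sec:overview}

\subsection{Theorems~\ref{thm:psub}, \ref{thm:sub} and~\ref{thm:bounds}}

When $m=o(n)$ the factor graph is a forest, so satisfiability is decided by the
appearance of the smallest unsatisfiable tree. One induction on $I_j$ bounds the
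size of that tree from below, and one recursive construction bounds it from above.
Over a principal ring the construction needs only one pair of coefficients, and
the bounds meet.

\subsection{Theorems~\ref{thm:plin} and~\ref{thm:example}}

Let $\psi(t)=t-1+e^{-t}$, which is the mean of $\max\{Z-1,0\}$ for $Z\sim\Po(t)$.
Define
\[
\Psi_d(z)=\sum_{j=1}^h\psi(\pi_jdz^{k-1})-d(1-1/k)z^k,\qquad
d(\pi)=\sup\{d>0:\Psi_d<0\text{ on }(0,1]\}.
\]
Both theorems reduce to the following one, with one type and two types
respectively.

\begin{theorem}\label{thm:units}
Consider the typed model over a local ring $R$, with $P$ supported on the units.
Let $\eps>0$.
\begin{enumerate}
\item[(a)] If $m<(d(\pi)-\eps)n/k$, then a.a.s.\ $B_m:R^{V_n}\to R^m$ is
surjective.
\item[(b)] If $m>(d(\pi)+\eps)n/k$ and {\bf (A2)} holds, then a.a.s.\ the system is
unsatisfiable.
\end{enumerate}
\end{theorem}

For (a), we add the variables one at a time and find that the rank over the residue
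field is $m-o(n)$. By symmetry and monotonicity, only $o(n)$ rows then take part in
linear dependencies, and Lemma~\ref{lem:small} excludes dependencies that short.
For (b), interpolation gives a subsystem with more equations than variables just
above $d(\pi)$. By (a) it has few solutions, and Lemma~\ref{lem:kill} removes them.
All the calculus we need is in the next lemma.

\begin{lemma}\label{lem:calculus}
We have $0<d(\pi)<\infty$. The maximum of $\Psi_d$ on $[0,1]$ is $0$ for $d<d(\pi)$
and positive for $d>d(\pi)$. If $h=1$, then $d(\pi)=d_k$.
\end{lemma}

\begin{proof}
From $t-1\le\psi(t)\le t^2/2$ we get $\Psi_d(1)\ge d/k-h$ and $\Psi_1<0$ on
$(0,1]$, so $0<d(\pi)<\infty$. If $d<d'$ and $z\in(0,1]$, then
$z'=(d/d')^{1/(k-1)}z$ satisfies $d'z'^{k-1}=dz^{k-1}$ and $d'z'^k<dz^k$. Hence
$\Psi_{d'}(z')>\Psi_d(z)$, which gives the second assertion.

Let $h=1$. Then $\Psi_d'(z)=d(k-1)z^{k-2}(1-e^{-dz^{k-1}}-z)$. On $(0,1)$ this has
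the sign of $d-\varphi(z)$, where
$\varphi(z)=-z^{1-k}\log(1-z)=\sum_{i\ge1}z^{i+1-k}/i$. The function $\varphi$ is
convex and tends to infinity at $0$ and at $1$. So either $\Psi_d$ is
nonincreasing, or it increases on a single interval, whose right endpoint is
$\rho_{k,d}$. Thus $\max\Psi_d>0$ if and only if $\Psi_d(\rho_{k,d})>0$. The fixed
point equation gives
$-\Psi_d(\rho_{k,d})=\rho_{k,d}-d\rho_{k,d}^{k-1}+(1-1/k)d\rho_{k,d}^k$, so
$d(\pi)=d_k$.
\end{proof}

\section{Sublinear SAT thresholds}\label{sec:sub}

\subsection{Proof of Theorem~\ref{thm:sub}}

Take $h=1$, and write $c=c(P,Q)$ and $\alpha=\alpha_{P,Q}$. The expected number of
cycles through $j\ge1$ equations is at most $(k^2m/n)^j$. So the factor graph is
a.a.s.\ a forest when $m=o(n)$. If $c=\infty$, this gives satisfiability for
$m\ll n$. Lemma~\ref{lem:kill} with $S=V_n$ and $\Sigma=R^n$ gives unsatisfiability
for $m\ge Kn$, with $K$ a large constant.

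Now let $c<\infty$; we may assume $m=o(n)$. Let $X_j$ count the sets of $j$
equations that form a connected subgraph together with their variables. Such a set
can be ordered so that each equation after the first shares a variable with an
earlier one. Hence $\ex X_j=O(m^jn^{1-j})$. If $m\ll n^\alpha$, then a.a.s.\ every
component is a tree with fewer than $c$ equations, and the system is satisfiable.

Suppose $m=\Theta(n^\alpha)$, so that $\ex X_c=O(1)$ and $\ex X_{c+1}=o(1)$. Every
tree with $c$ equations has some satisfiable choice of coefficients and right-hand
sides. For $c=1$ this is {\bf (A1)}. For $c\ge2$, pick $r\in\supp P$ and
$b\in\supp Q$. The single equation $r(x_1+\dots+x_k)=b$ is solvable, so $b=rt$ for
some $t$. Use $r$ and $b$ everywhere, and make the variables of each equation sum
to $t$, working outwards from any one equation. Given the factor graph, each tree
component with $c$ equations is therefore satisfiable with probability at least
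some constant $\kappa>0$, independently of the others. By Jensen's inequality, the
system is satisfiable with probability at least
$\ex\kappa^{X_c}-o(1)\ge\kappa^{\ex X_c}-o(1)=\Omega(1)$.

It remains to find an obstruction. Fix an unsatisfiable tree system $T$ with $c$
equations. An ordered $c$-tuple of distinct random equations \emph{realises} $T$ if
it has the coefficients and right-hand sides of $T$, and any two slots that share a
variable in $T$ also share one in the tuple. Such a tuple is unsatisfiable, even if
further variables coincide. Let $W$ count these tuples. Since $T$ has $kc$ slots
and $(k-1)c+1$ variables, $\ex W=\Theta(m^cn^{1-c})$ for $m\ge c$.

Disjoint tuples are independent. Given that one tuple realises $T$, another that
shares $j\ge1$ equations with it does so with probability at most $n^{j-c}$.
Indeed, $T$ is connected, so the other $c-j$ equations can be exposed in an order
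in which each has a slot whose variable is already prescribed. There are
$O(m^{c-j})$ such tuples, so $\ex W^2\le(\ex W)^2+K\ex W$ for a constant $K$. By the
Cauchy--Schwarz inequality, $\pr[W>0]\ge\ex W/(\ex W+K)$. This is $\Omega(1)$ if
$1\le m=\Theta(n^\alpha)$, and $1-o(1)$ if $m\gg n^\alpha$.\qed

\subsection{Proofs of Theorems~\ref{thm:psub} and~\ref{thm:bounds}}

Write $\ell=\ell(P,Q)$ and $p=|\supp P|$. The next two lemmas prove
Theorem~\ref{thm:bounds}. They also show that $c(P,Q)=N_\ell(1)$ for principal $R$,
so Theorem~\ref{thm:psub} follows from Theorem~\ref{thm:sub}.

\begin{lemma}\label{lem:lower}
An unsatisfiable tree system has at least $N_j(1)$ equations for every integer
$0\le j\le\ell$.
\end{lemma}

\begin{proof}
Let the system be $Bx=b$. For $i\ge-1$, call an equation $a$ \emph{$i$-bad} if
$I_ie_a\not\subseteq\im B$. We claim that, for $i\ge0$, each variable $v$ of an
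$i$-bad equation $a$ occurs in another equation that is $(i-1)$-bad. Suppose not.
Any $y\in I_i$ can be written as $y=B_{av}t$ with $t\in U_i$. Every other equation
$a'$ containing $v$ has $B_{a'v}t\in I_{i-1}$, and so
\[
ye_a=B(te_v)-\sum_{a'\ne a}B_{a'v}t\,e_{a'}\in\im B .
\]
This contradicts the badness of $a$.

Since $b\notin\im B$, some equation $a$ has $b_ae_a\notin\im B$. It is $(j-1)$-bad,
because $b_a\in I_{j-1}$. Starting from $a$, apply the claim for $j$ generations,
always moving away from $a$. The factor graph is a tree, so generation $i$ consists
of $k(k-1)^{i-1}$ new equations.
\end{proof}

\begin{lemma}\label{lem:upper}
If $\ell<\infty$, there is an unsatisfiable tree system with $N_\ell(p^2)$
equations. If $R$ is also principal, there is one with $N_\ell(1)$ equations.
\end{lemma}

We use the following standard facts here and in Section~\ref{sec:principal}; see
\cite[Chapter~8]{AM}. The ring $R$ is a product of local rings $R_i$, and every
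nonunit of $R_i$ is nilpotent. If $R$ is principal, the ideals of each $R_i$ form a
chain. Let $P_i$ and $Q_i$ be the projections of $P$ and $Q$. A system is
satisfiable if and only if all its projections are. The operations in
Definition~\ref{def:I} act coordinatewise, so
\begin{equation}\label{eq:min}
\ell(P,Q)=\min_i\ell(P_i,Q_i).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Pick $b\in\supp Q\setminus I_\ell$. For $0\le j\le\ell$ we build a tree system
$T_j$ with a root variable $x$, such that $x\in U_j$ in every solution. As $U_0=R$,
a single variable serves as $T_0$. To build $T_j$, take for each pair
$(r,s)\in(\supp P)^2$ an equation
\[
sx+r(y_1+\dots+y_{k-1})=b,
\]
where the $y_i$ are the roots of fresh copies of $T_{j-1}$. Since
$b\in I_{j-1}\subseteq rU_{j-1}$, this equation forces $sx\in rU_{j-1}$. Letting $r$
vary gives $sx\in I_{j-1}$, and letting $s$ vary gives $x\in U_j$. Finally, choose
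$r\in\supp P$ with $b\notin rU_\ell$, and join the roots of $k$ copies of $T_\ell$
by the equation $r(y_1+\dots+y_k)=b$. The result is unsatisfiable and has
$N_\ell(p^2)$ equations.

Let $R$ be principal. An unsatisfiable tree system over a factor $R_i$ lifts to one
over $R$, so by~\eqref{eq:min} we may assume that $R$ is local. Among the ideals
generated by single elements of $\supp P$, let $(r_0)$ be the smallest and $(s_0)$
the largest. Then $I_j=r_0U_j$ and $U_j=\{t:s_0t\in I_{j-1}\}$. So the construction
works with the single pair $(r_0,s_0)$, and has $N_\ell(1)$ equations.
\end{proof}

\section{Linear SAT threshold for principal rings: proof of
Theorem~\ref{thm:plin}}\label{sec:principal}

First let $R$ be local, with $\ell(P,Q)=\infty$ and $\supp Q\ne\{0\}$. Choose $s_0$
as above, and write each $r\in\supp P$ as $r=s_0r'$. For $j\ge0$,
\[
I_j\subseteq rU_j=r's_0U_j\subseteq r'I_{j-1}.
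\]
Hence $\supp Q\subseteq I_j\subseteq(r')^{j+1}$ for all $j$. So $r'$ is not
nilpotent, and is therefore a unit. Also $\supp Q\subseteq I_0\subseteq(s_0)$, so
$s_0\ne0$ and each $b\in\supp Q$ can be written as $b=s_0b'$. Now
\[
\sum_ir_ix_i=b\quad\Longleftrightarrow\quad
\sum_ir_i'x_i\equiv b'\pmod{\Ann(s_0)} .
\]
Thus the system is equivalent to one with unit coefficients over the local ring
$R/\Ann(s_0)$, and one has a constant solution if and only if the other does.
Theorem~\ref{thm:units} applies with $h=1$, and $d(\pi)=d_k$ by
Lemma~\ref{lem:calculus}.

For a general principal ring, every factor has $\ell(P_i,Q_i)=\infty$
by~\eqref{eq:min}. Let $m<(d_k-\eps)n/k$. Factors with $\supp Q_i=\{0\}$ have the
solution $0$, and the others are a.a.s.\ satisfiable by
Theorem~\ref{thm:units}(a). Now let $m>(d_k+\eps)n/k$. Some factor satisfies
{\bf (A2)}, since constant solutions in all factors would combine to one over $R$.
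That factor has $\supp Q_i\ne\{0\}$, and it is a.a.s.\ unsatisfiable by
Theorem~\ref{thm:units}(b).\qed

\section{Linear SAT threshold for nonprincipal rings: proof of
Theorem~\ref{thm:example}}\label{sec:nonprincipal}

Write $x_v=x_{v,0}+x_{v,1}Y+x_{v,2}X+x_{v,3}XY$ with $x_{v,i}\in\FF_q$. The
coefficient of $XY$ is $x_{v,1}$ in $Xx_v$, and $x_{v,2}$ in $Yx_v$. Comparing
coefficients of $XY$ turns~\eqref{eq:system} into a system over $\FF_q$ in the
variables $x_{v,1},x_{v,2}$. Conversely, a solution of this system gives a solution
of~\eqref{eq:system} on setting $x_{v,0}=x_{v,3}=0$, since both sides of each
equation are then multiples of $XY$.

The new system is the typed model with $\pi=(1-\rho,\rho)$, conditioned on
$\mathcal D$; if $\rho\in\{0,1\}$, discard the unused type. Its coefficients equal
$1$. Its right-hand sides take both values $0$ and $1$, so {\bf (A2)} holds.
Finally, $\Psi_d(z)=\Phi_{d,k,\rho}(z)-\Phi_{d,k,\rho}(0)$, so $d(\pi)=d_{k,\rho}$
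and Theorem~\ref{thm:units} applies.\qed

\section{Unit coefficients: proof of Theorem~\ref{thm:units}}\label{sec:units}

The \emph{defect} $\df(A)$ of a finite list $A$ of vectors over a field is its
length minus its rank. Appending a vector raises the defect by $1$ if the vector is
in the span of $A$, and leaves it unchanged otherwise. We deduce
Theorem~\ref{thm:units} from two lemmas, proved in Sections~\ref{sec:defect}
and~\ref{sec:dense}.

\begin{lemma}\label{lem:defect}
Let $R$ be a field, $0\notin\supp P$ and $0<d<d(\pi)$. Then a list of $\Po(dn/k)$
random rows has expected defect $o(n)$.
\end{lemma}

\begin{lemma}\label{lem:dense}
Let $d>d(\pi)$. Then a.a.s.\ there is a set $S\subseteq V_n$ such that more than
$|S|$ of the first $\lfloor dn/k\rfloor$ equations lie in $S$.
\end{lemma}

\subsection{Satisfiability}

If the rows of $B_m$ are independent over the residue field, then some $m\times m$
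minor of $B_m$ is a unit, and $B_m$ is surjective. So we may assume that $R$ is a
field, and that $\eps<d(\pi)$.

Let $g_i$ be the probability that a random row is in the span of $i$ other
independent random rows. The sequence $g_i$ is nondecreasing, and
$\ex\df(B_M)=\sum_{i<M}g_i$ for every $M$. Put $d=d(\pi)-\eps/2$. A $\Po(dn/k)$
variable a.a.s.\ exceeds $m+\eps n/(4k)$, so Lemma~\ref{lem:defect} gives
$(1-o(1))g_m\eps n/(4k)=o(n)$. Hence $g_m=o(1)$. The expected number of rows of
$B_m$ that are in the span of the others is thus $mg_{m-1}=o(n)$. With $\delta$
from Lemma~\ref{lem:small}, there are a.a.s.\ at most $\delta n$ such rows.

Suppose that some combination of $s\ge1$ rows, with nonzero weights, vanishes. Each
of these rows is in the span of the others, so $s\le\delta n$. No column is
occupied by exactly one of their $ks$ slots, since that coordinate of the
combination would be nonzero. So they occupy at most $ks/2$ columns. By
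Lemma~\ref{lem:small}, a.a.s.\ this does not happen. This proves (a).\qed

\subsection{Unsatisfiability}

Take $\delta$ from Lemma~\ref{lem:small} with $K=(d(\pi)+\eps)/k$. Let
$0<\eta<\min\{\eps/2,d(\pi)\}$, and put $m_\pm=\lfloor(d(\pi)\pm\eta)n/k\rfloor$.
Expose the first $m_+$ equations. A.a.s.\ they satisfy the conclusions of
Lemmas~\ref{lem:small} and~\ref{lem:dense}, and $B_{m_-}$ is surjective by (a).
Condition on such an outcome, and fix a set $S$ in which more than $|S|$ of them
lie.

The set $S$ is nonempty, and any $|S|$ of the equations lying in it occupy at most
$|S|\le k|S|/2$ columns. So $|S|>\delta n$, and
$\mu_n(S)\ge\delta':=\delta\min_j\pi_j$. Let $s$ be the number of rows of $B_{m_-}$
that lie in $S$; then $s\ge|S|-(m_+-m_-)$. These rows define a surjection
$R^S\to R^s$, so their equations have $|R|^{|S|-s}\le|R|^{m_+-m_-}$ solutions in
$R^S$. At least $\eps n/(2k)$ equations are still unexposed. By
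Lemma~\ref{lem:kill}, the system is satisfiable with conditional probability at
most
\[
|R|^{2\eta n/k+1}\exp\bigl(-\gamma\delta'^k\eps n/(2k)\bigr).
\]
Since $\gamma$ and $\delta'$ do not depend on $\eta$, this is $o(1)$ for small
enough $\eta$. This proves (b).\qed

\subsection{Proof of Lemma~\ref{lem:defect}}\label{sec:defect}

A \emph{pin} is a vector $e_u$ with $u\sim\mu_n$. Fix an integer $\tau\ge1$, and
let $\theta$ be uniform on $\{0,\dots,\tau-1\}$. Let $A_n$ consist of $\Po(dn/k)$
random rows and $\theta$ pins on $V_n$, all independent. We show that
\begin{equation}\label{eq:increment}
\ex\df(A_{n+1})-\ex\df(A_n)\le\max_{[0,1]}\Psi_d+O(1/\tau+\tau/n),
\end{equation}
with implied constants depending only on $d$ and $k$. The maximum is $0$ by
Lemma~\ref{lem:calculus}, so summing gives $\limsup\ex\df(A_n)/n=O(1/\tau)$.
Removing the pins cannot raise the defect, and $\tau$ is arbitrary, so the lemma
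follows.

We compare $A_n$ and $A_{n+1}$ with a list $A$ of $\Po(\lambda)$ random rows and
$\theta$ pins on $V_n$, where
\[
\lambda=\frac{d(n+1)}k\Bigl(\frac n{n+1}\Bigr)^k=\frac{dn}k-d(1-1/k)+O(1/n).
\]
A column $u$ is \emph{frozen} if $e_u$ is in the span of $A$. Let $\zeta$ be the
$\mu_n$-mass of the frozen columns.

The list $A_n$ arises from $A$ by appending $\Po(dn/k-\lambda)$ random rows. Given
$A$, each lies in the frozen set with probability $\zeta^k$, and then raises the
defect. Hence
\begin{equation}\label{eq:old}
\ex\df(A_n)\ge\ex\df(A)+d(1-1/k)\,\ex\zeta^k-O(1/n).
\end{equation}

Next consider $A_{n+1}$. Call the columns $(n+1,j)$, and the slots in them,
\emph{new}; the others are \emph{old}. The rows with no new slot are distributed as
the rows of $A$. Redraw from $\mu_n$ each pin that is in a new column, and delete
each row with two or more new slots. This affects $O(\tau/n)$ vectors in
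expectation. The number of rows with exactly one new slot is Poisson with mean
$d(n/(n+1))^{k-1}$, and increasing this mean to $d$ cannot lower the defect.
Therefore
\begin{equation}\label{eq:new}
\ex\df(A_{n+1})\le\ex\df(A\cup E)+O(\tau/n).
\end{equation}
Here $E$ is independent of $A$ and consists of $\Po(d)$ rows. Each has one new
slot, whose type is drawn from $\pi$, and $k-1$ old slots drawn from $\mu_n$.

Let $u_1,\dots,u_L$ be the columns of the old slots of $E$. Call slot $i$
\emph{tied} if $e_{u_i}$ is in the span of $A$ and the vectors $e_{u_{i'}}$ with
$i'\ne i$. A slot in a frozen column is tied. The rows of $E$ fall into three
classes.

\emph{Rows with an old slot that is not tied.} Such a row is not in the span of the
other vectors of $A\cup E$: restricting such a relation to the old columns would
show that the slot is tied. Deleting these rows leaves the defect unchanged.

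\emph{Rows whose old slots are all tied but not all frozen.} Let $f_t$ be the
expected frozen mass of a list of $\Po(\lambda)$ random rows and $t$ pins on $V_n$.
Given $L$, the other $L-1$ old slots act on slot $i$ exactly as $L-1$ further pins.
So slot $i$ is tied but not frozen with probability
\[
\frac1\tau\sum_{t=0}^{\tau-1}(f_{t+L-1}-f_t)
=\frac1\tau\sum_{t=0}^{L-2}(f_{t+\tau}-f_t)\le\frac L\tau .
\]
The expected number of rows in this class is therefore at most
$\ex L^2/\tau=O(1/\tau)$. Deleting each lowers the defect by at most $1$.

\emph{Rows whose old slots are all frozen.} Given $A$, the number $Z_j$ of these
rows with a new slot of type $j$ has distribution $\Po(\pi_jd\zeta^{k-1})$. Modulo
the span of $A$, each is a nonzero multiple of $e_{(n+1,j)}$. Since $A$ vanishes on
the new columns, these rows add exactly $\sum_j\max\{Z_j-1,0\}$ to the defect of
$A$.

Together the three cases give
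\[
\ex\df(A\cup E)\le\ex\df(A)+\ex\sum_j\psi(\pi_jd\zeta^{k-1})+O(1/\tau).
\]
Combining this with~\eqref{eq:old} and~\eqref{eq:new}, the left side
of~\eqref{eq:increment} is at most $\ex\Psi_d(\zeta)+O(1/\tau+\tau/n)$, as
required.\qed

\subsection{Proof of Lemma~\ref{lem:dense}}\label{sec:dense}

Let $G$ be a list of equations and pins, where a pin $e_u$ lies in $S$ if $u\in S$.
Let $\nu(S)$ count the members of $G$ that lie in $S$, and define the \emph{excess}
\[
\exc(G)=\max_{S\subseteq V_n}\bigl(\nu(S)-|S|\bigr).
\]
Since $\nu(S\cup S')+\nu(S\cap S')\ge\nu(S)+\nu(S')$, the union of two maximisers
is a maximiser. So there is a largest maximiser $S^*$. Appending an equation or a
pin raises the excess by $1$ if it lies in $S^*$, and leaves it unchanged
otherwise.

By Lemma~\ref{lem:calculus}, there is $z\in(0,1]$ with $\Psi_d(z)>0$. For
$t\in[0,1]$, let $G_t$ consist of $\Po(tdn/k)$ random equations and, independently,
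$\Po((1-t)dz^{k-1}n)$ pins. Put $F(t)=\ex\exc(G_t)/n$, and let $\xi_t$ be the
$\mu_n$-mass of the largest maximiser for $G_t$. The derivative of a Poisson
expectation with respect to its mean is the expected effect of one more point.
Hence
\[
F'(t)=d\,\ex\bigl[\xi_t^k/k-z^{k-1}\xi_t\bigr]\ge-d(1-1/k)z^k,
\]
by the inequality of arithmetic and geometric means. In $G_0$ there are only pins,
and a column of type $j$ carries $\Po(\pi_jdz^{k-1})$ of them. Maximising column by
column gives $F(0)=\sum_j\psi(\pi_jdz^{k-1})$. Therefore $F(1)\ge\Psi_d(z)>0$.

Adding, deleting or replacing one equation changes the excess by at most $1$. So
the first $\lfloor dn/k\rfloor$ equations have expected excess at least
$n\Psi_d(z)-O(\sqrt n)$. By the Azuma--Hoeffding inequality, their excess is
a.a.s.\ positive.\qed

\end{document}
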